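\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Integrable turbulence in the Ablowitz--Ladik lattice \\ and the hyperbolic heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time distribution of the amplitudes produced by modulational instability in the focusing Ablowitz--Ladik lattice. Simulations had shown that it is far from the Rayleigh law observed for the nonlinear Schr\"odinger equation. We prove that, for a weakly noisy plane wave of amplitude $A$ on a large ring, it is given by the heat kernel of the hyperbolic plane at time $\log(1+A^2)$. In particular, its tail is log-normal.

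A limit law exists for every periodic background and does not depend on the noise. Its moments are given by weighted Bergman kernels of the complement of the Lax spectrum, and it is a hyperbolic heat kernel exactly when this spectrum is connected.

The main tool is a harmonic function on the spectral curve, built by averaging Darboux transforms over a Liouville torus. It also yields a determinant formula for the long-time law of almost every solution on a finite ring.
\end{abstract}

\noindent{\footnotesize{\it (2020) AMS Mathematics Subject Classification}: 37K60, 37J35, 37K35, 30C40, 60F05.}

\tableofcontents

\section{Introduction}
\label{sec:INT}

Integrable turbulence is the study of random solutions of integrable wave equations \cite{Z}. Its basic example is a plane wave which breaks up under a weak noise, a standard model for the formation of rogue waves. For the focusing nonlinear Schr\"odinger equation (NLS), Agafontsev and Zakharov \cite{AZ} found numerically that the amplitude ends up following the Rayleigh law. This state was later modelled by a soliton gas \cite{GAZ}. That model has been used to compute the kurtosis \cite{CERT} and, recently, the whole distribution of the intensity \cite{CE}.

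The integrable discretization of NLS is the focusing Ablowitz--Ladik lattice \cite{AL},
\begin{equation} \label{eq:AL}
 i\dot q_n+(1+|q_n|^2)(q_{n+1}+q_{n-1})=0, \qquad n\in\Z/N\Z,
\end{equation}
where the usual term $-2q_n$ has been removed by a phase factor. Its statistics are very different. After earlier work on extreme events in lattices \cite{MHLT}, Agafontsev \cite{A} observed that the law generated by a noisy plane wave changes shape with the amplitude of the wave. It develops tails which exceed the Rayleigh ones by several orders of magnitude. The recurrence of one or two unstable modes has been described analytically \cite{CS}, and so have the asymptotics of a dense soliton gas solution \cite{CFWYZ}. As far as we know, no formula has been proposed for the law observed in \cite{A}, even heuristically.

This paper finds that law and proves convergence to it. Take $q_n(0)=A+\varepsilon_N\xi_n$, where the $\xi_n$ are independent copies of a complex random variable with a bounded, compactly supported density. Assume only that $\varepsilon_N\to0$ and $\log(1/\varepsilon_N)=o(N)$. We show that the distribution of $I=|q_n(t)|^2$ over $t\in[0,\infty)$ converges in probability, as $N\to\infty$, to
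\begin{equation} \label{eq:heat}
 d\nu_\sigma(I)=\frac{2e^{-\sigma/4}}{\sqrt{\pi\sigma^3}}
 \left(\int_{\operatorname{arsinh}\sqrt I}^\infty
 \frac{x\,e^{-x^2/\sigma}\,dx}{\sqrt{\sinh^2x-I}}\right)dI,
 \qquad \sigma=\log(1+A^2).
\end{equation}
Equivalently, $|q_n|=\sinh(d/2)$, where $d$ is the distance from the origin under the heat kernel of the hyperbolic plane at time $\sigma$. The table compares this law with the continuous case, which is recovered after rescaling when $A\to0$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & NLS (Rayleigh law) & Ablowitz--Ladik \\ \hline
Heat kernel of the & Euclidean plane & hyperbolic plane \\ \hline
Mean intensity & $A^2$ & $A^2+\frac12A^4$ \\ \hline
Kurtosis & $2$ & $\frac23\big(2+(1+A^2)^2\big)$ \\ \hline
$-\log\operatorname{Prob}(|q|>x)$ & $x^2/A^2$ & $\sim(\log x)^2/\log(1+A^2)$ \\ \hline
\end{tabular}
\end{center}

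The plane wave is a special case of our two main results. Theorem~\ref{thm:limit} gives a limit law for every periodic background and expresses its moments through Bergman kernels. Theorem~\ref{thm:heat} shows that this law has the form \eqref{eq:heat} if and only if the Lax spectrum of the background is connected. We assume no soliton gas model and no randomization of phases. The ergodicity that we need is proved.

A density with a log-normal tail is not determined by its moments, so we must compute the averages of the Legendre functions $P_s(1+2|q_n|^2)$ for non-integer $s$. Theorem~\ref{thm:H} identifies them as local coefficients of a multivalued harmonic function which vanishes at all branch points of the spectral curve. The noise separates the branch points, and for large $N$ they impose a Dirichlet condition on the whole spectrum of the background. The resulting boundary problem is solved by a Bergman kernel. For fixed $N$, the same function gives the long-time law of almost every solution, as a ratio of determinants (Theorem~\ref{thm:det}).

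Some of these steps have precedents. Separation of variables is known to reduce torus averages to determinants of hyperelliptic integrals \cite{FFM,Sm}. A recursion in the exponent for one-point functions was proposed for the sinh-Gordon model by Negro and Smirnov \cite{NS}. Limits of it give a physical derivation of the density distribution for defocusing NLS \cite{DBDM}. Averages of Weyl solutions produce harmonic functions in Kotani theory \cite{Ko}, and many small obstacles are known to act as a solid one \cite{RT}.

The paper is organized as follows. Section~\ref{sec:tori} describes the Liouville tori of \eqref{eq:AL}. Section~\ref{sec:Darboux} constructs the harmonic function and derives the determinant formula. The limit $N\to\infty$ is taken in Section~\ref{sec:limit}. Section~\ref{sec:heat} identifies the heat kernel and ends with examples, and Section~\ref{sec:CO} lists some open questions. Appendix~\ref{app} proves that almost every torus is non-resonant.

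\section{Monodromy matrices and Liouville tori}
\label{sec:tori}

Our first task is to replace time averages by averages over invariant tori. The Lax structure of \eqref{eq:AL} is classical \cite{AL,MEKL}, and we derive it in the form that we need. We write $\D$ for the open unit disk, $\T$ for the unit circle, $w^*=1/\bar w$, and $X^\dagger$ for the adjoint of a matrix. Rings have $N\ge5$ sites.

For $q\in\C^N$ let $\rho_n=\sqrt{1+|q_n|^2}$ and
$$
 U_n=\frac1{\rho_n}\begin{pmatrix}1&q_n\\-\bar q_n&1\end{pmatrix},
 \qquad W(w)=\begin{pmatrix}w&0\\0&1\end{pmatrix},
 \qquad M(w)=U_NW(w)\cdots U_1W(w).
$$
The monodromy matrix $M$ has determinant $w^N$ and is unitary on $\T$. Hence, with $f^\#(w)=w^N\overline{f(w^*)}$,
\begin{equation} \label{eq:M}
 M=\begin{pmatrix}a^\#&b\\-b^\#&a\end{pmatrix},
 \qquad \deg a,\deg b<N, \qquad a(0)=\prod_n\rho_n^{-1}, \qquad b(0)=q_Na(0).
\end{equation}
Its trace is
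\begin{equation} \label{eq:T}
 T(w)=a+a^\#=a(0)\Big(1-w\sum_n\bar q_nq_{n-1}+\cdots+w^N\Big).
\end{equation}
It belongs to the $N$-dimensional real space of polynomials with $T^\#=T$ and $T(0)\in\R$. We also use the rational function $\Xi=T^2/w^N$, which satisfies $\Xi(w^*)=\overline{\Xi(w)}$. It takes a value in $[0,4]$ exactly when the two eigenvalues of $M$ have the same modulus, in particular on $\T$.

Equation \eqref{eq:AL} reads $\dot q_n=i\{q_n,\cE\}$, where
$$
 \cE=2\re\sum_n\bar q_nq_{n-1}, \qquad
 \{F,G\}=\sum_n\rho_n^2\,(F_{q_n}G_{\bar q_n}-F_{\bar q_n}G_{q_n}).
$$
For a matrix $X$, let $X_\uparrow$ be its strictly upper triangular part plus half of its diagonal, and let $X_\downarrow=X-X_\uparrow$.

\begin{lem} \label{lem:Lax}
For $\lambda\ne w$,
$$
 \{M(\lambda),T(w)\}=\Big[\frac{\lambda}{\lambda-w}M(w)-M(w)_\uparrow,\;M(\lambda)\Big].
$$
\end{lem}

\begin{proof}
We may assume $\lambda w\ne0$. Let $U_nY_n$ be the cyclic permutation of the product $M(w)$ which starts with $U_n$. Then $Y_n$ does not depend on $q_n$, and differentiating $T(w)=\tr U_nY_n$ gives
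$$
 \{U_n,T(w)\}=U_n(Y_nU_n)_\downarrow-(U_nY_n)_\uparrow U_n.
$$
Indeed, omitting the index $n$, both sides equal
$$
 \frac1{2\rho^2}\begin{pmatrix}
 qY_{21}+\bar qY_{12}&-2Y_{12}-q\tr Y\\ 2Y_{21}-\bar q\tr Y&qY_{21}+\bar qY_{12}
 \end{pmatrix}.
$$
Put $L_n=\frac\lambda{\lambda-w}U_nY_n-(U_nY_n)_\uparrow$. From $W(w)U_{n-1}Y_{n-1}W(w)^{-1}=Y_nU_n$ we get, entry by entry,
$$
 W(\lambda)L_{n-1}W(\lambda)^{-1}=\frac\lambda{\lambda-w}Y_nU_n-(Y_nU_n)_\downarrow.
$$
Therefore $\{U_nW(\lambda),T(w)\}=L_nU_nW(\lambda)-U_nW(\lambda)L_{n-1}$, and the Leibniz rule gives a telescoping sum.
\end{proof}

Taking traces, the coefficients of $T$ commute with each other. By \eqref{eq:T}, $\cE$ is a function of them.

\begin{defn}
A point $q\in\C^N$ is {\sl regular} if $T^2-4w^N$ has only simple zeros. These zeros are its {\sl branch points}.
\end{defn}

Since $\Xi\le4$ on $\T$, a zero on $\T$ would be multiple. So the branch points are $E_1,\dots,E_N\in\D\setminus\{0\}$ and their reflections $E_j^*$.

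\begin{prop} \label{prop:reg}
The regular points form a connected open set of full measure. On this set $q\mapsto T$ is a submersion, and it is proper onto its image.
\end{prop}

\begin{proof}
From $(a,b)$ we recover $q_N=b(0)/a(0)$, then remove the factor $U_NW$, and iterate. Thus $q\mapsto(a,b)$ has a smooth left inverse. The polynomial $a$ lies in a real space of dimension $2N-1$. Given $a$, the identity $aa^\#+bb^\#=w^N$ determines $b$ up to a phase and finitely many choices.

Suppose that $w_0$ is a multiple zero of $T^2-4w^N$. By symmetry we can take $0<|w_0|\le1$. If $|w_0|<1$, then $T(w_0)$ and $T'(w_0)$ are prescribed up to a common sign. These are four independent real affine conditions on $a$. To see the independence, choose $a$ in the span of $w,\dots,w^4$ with a double zero at $w_0^*$ and arbitrary values of $a,a'$ at $w_0$. If $|w_0|=1$, the unitary matrix $M(w_0)$ is scalar, so $a(w_0)^2=w_0^N$ and $|a|$ attains its maximum over $\T$ at $w_0$. The latter means $\im(w_0a'(w_0)/a(w_0))=0$, which makes three independent conditions. In both cases, as $w_0$ varies, $a$ stays in a semialgebraic set of dimension at most $2N-3$. Hence the non-regular points form a closed semialgebraic set of codimension at least two. This proves the first claim.

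Let $q$ be regular, $h=a^\#-a$ and $c=b^\#/w$. Since $T^2-4w^N=h^2-4wbc$, the polynomials $h,b,c$ have no common zero. So $h$, which has degree $N$, is coprime to some combination of $b$ and $c$. By B\'ezout's identity the map
$$
 (f_1,f_2,f_3)\mapsto f_1h+f_2c+f_3b, \qquad \deg f_1\le N-2, \quad \deg f_2,\deg f_3\le N-1,
$$
is onto the polynomials of degree at most $2N-2$. Its kernel therefore has complex dimension $N$. A tangent vector with $\dot T=0$ satisfies $\dot a^\#=-\dot a$. Differentiating $aa^\#+bb^\#=w^N$ shows that $(\dot a/w,\dot b,\dot b^\#/w)$ is in that kernel. Such triples lie in a totally real subspace, so they form a real space of dimension at most $N$. Thus $q\mapsto T$ has rank $N$. Properness follows from $T(0)=\prod\rho_n^{-1}$.
\end{proof}

By the Liouville--Arnold theorem, every regular point lies on an $N$-dimensional torus, on which the flows of the coefficients of $T$ act by translations. We denote by $\av{\cdot}$ the average with respect to its Haar measure. For every smooth function $F$ on the torus,
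\begin{equation} \label{eq:virial}
 \av{\{F,T(w)\}}=0, \qquad w\in\C.
\end{equation}
The link with the dynamics is the next result, proved in Appendix~\ref{app}.

\begin{prop} \label{prop:erg}
For almost every $q(0)\in\C^N$, the solution of \eqref{eq:AL} satisfies
$\lim_{\tau\to\infty}\frac1\tau\int_0^\tau F(q(t))\,dt=\av F$ for all continuous $F$.
\end{prop}

The flow of $\log T(0)$ rotates the phase of $q$, so this phase is uniformly distributed. Only the law of $|q_n|^2$ remains to be found.

\section{Darboux matrices and harmonic functions}
\label{sec:Darboux}

In this section we fix a regular torus and extract the law of $|q_N|^2$ from \eqref{eq:virial}. Our test functions are the Legendre functions
\begin{equation} \label{eq:Laplace}
 P_s(u)=\frac1\pi\int_0^\pi\big(u+\sqrt{u^2-1}\cos\theta\big)^s\,d\theta, \qquad u\ge1.
\end{equation}
They extend holomorphically to $u\in\C\setminus(-\infty,-1]$ and satisfy $P_0=P_{-1}=1$, $P_1=u$ and
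\begin{equation} \label{eq:Leg}
 uP_s'-P_{s-1}'=sP_s, \qquad P_s'-uP_{s-1}'=sP_{s-1}.
\end{equation}

Let $\Sigma$ be the spectral curve $y^2=T^2-4w^N$, which is the same for all points of the torus. On $\Sigma$ consider the matrix
$$
 J=(2M-T)/y, \qquad J^2=1, \qquad \tr J=0.
$$
It is holomorphic outside the branch points and odd in $y$. It is Hermitian over $\T$, so by reflection $J(w)^\dagger$ is the value of $J$ at a point over $w^*$. With the pairing $(X,Y)=\frac12\tr XY$, define
$$
 u(w)=(J,J^\dagger)\ge1, \qquad \Phi_s(w)=\av{P_s(u(w))}.
$$
By \eqref{eq:M}, $J(0)=\pm\left(\begin{smallmatrix}-1&2q_N\\0&1\end{smallmatrix}\right)$. Hence $u(0)=1+2|q_N|^2$, and our goal is $\Phi_s(0)$.

We will need $\Phi_s$ at other points too. Let $p\in\D$ be different from the branch points, choose a point of $\Sigma$ over it, and set
$$
 \zeta=\frac{w-p}{1-\bar pw}, \qquad e=J(p), \qquad
 V=P_s'(u(p))\,e^\dagger-P_{s-1}'(u(p))\,e.
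$$

\begin{defn}
For $s>0$, a function $H$ is {\sl $s$-harmonic} if $\zeta^{-s}H$ is single valued and the local branches of $H$ are harmonic. We write $\bar\zeta^{-s}=|\zeta|^{-2s}\zeta^s$.
\end{defn}

Let $Q$ be the orthogonal projection onto the range of $\Pi=(1+J(w))/2$, that is, $Q=\Pi\Pi^\dagger/\tr\Pi\Pi^\dagger$. The elementary Darboux matrix at $w$ has the form
$$
 B_t=tQ+1-Q,
$$
where $t$ is a M\"obius function of the spectral parameter with a zero at $w$ and a pole at $w^*$ \cite{MS}. If $t=1$ at $p^*$, then $t=r:=|\zeta|^2$ at $p$. We let $t$ run between these two values and compare the transform of $e$ with $e^\dagger$:
$$
 u_t=(B_teB_t^{-1},e^\dagger), \qquad
 k(t)=(2Q-1,e^\dagger)P_s'(u_t)-(2Q-1,e)P_{s-1}'(u_t).
$$
Here $u_t\ge1$, because $2u_t$ is the squared Hilbert--Schmidt norm of $B_t^{1/2}eB_t^{-1/2}$, whose eigenvalues are $\pm1$. Finally, let
\begin{equation} \label{eq:H}
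 H=-\zeta^s\av\Psi, \qquad \Psi=\int_r^1t^{-s-1}k(t)\,dt.
\end{equation}

\begin{thm} \label{thm:H}
For $s>0$, the function $H$ is $s$-harmonic on the part of $\Sigma$ over $\overline\D\setminus\{p\}$. Moreover:
\begin{itemize}
\item[(i)] $H$ is odd in $y$, and it vanishes over $\T$ and at the branch points.
\item[(ii)] With $G=\av{(J,V)}$ and $\widetilde G=\av{(J,V^\dagger)}$,
\begin{equation} \label{eq:dH}
 dH=\zeta^{s-1}G\,d\zeta+\bar\zeta^{-s-1}\,\overline{\widetilde G}\,d\bar\zeta.
\end{equation}
\item[(iii)] At the chosen point over $p$, \ $G=s\Phi_s$, \ $\widetilde G=s\Phi_{s-1}$ \ and \ $\partial_\zeta\widetilde G=-\partial_\zeta\Phi_{s-1}$.
\end{itemize}
\end{thm}

\begin{proof}
The function $\av\Psi$ is real analytic outside the branch points, bounded near them, and zero over $\T$. The main step is to show that
\begin{equation} \label{eq:key}
 \zeta\partial_\zeta H=\zeta^sG.
\end{equation}
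By continuity we may assume that $w\in\D\setminus\{0,p\}$ is not a branch point.

The function $\chi(\lambda)=\frac{\zeta(\lambda)}{\zeta(\lambda)-\zeta(w)}-\frac1{1-r}$ is an affine function of $\frac\lambda{\lambda-w}$, and $M(w)-y\Pi$ is scalar. By Lemma~\ref{lem:Lax}, a constant multiple ${\cal X}$ of $\{\,\cdot\,,T(w)\}$ acts on the torus by
$$
 {\cal X}J(\lambda)=[\chi(\lambda)\Pi+C,J(\lambda)],
$$
with $C$ independent of $\lambda$. Let $\cD=\zeta\partial_\zeta+{\cal X}$. By \eqref{eq:virial}, $\av{\cD\Psi}=\zeta\partial_\zeta\av\Psi$.

Now $\Psi$ is a holomorphic function of $r,e,e^\dagger,Q$ which is invariant under simultaneous conjugation of the matrices. So we can drop $C$ when computing $\cD\Psi$. Since $\chi$ equals $\frac1{r-1}$, $\frac r{r-1}$ and $0$ at $p$, $p^*$ and $w^*$,
\begin{equation} \label{eq:De}
 \cD r=r, \qquad \cD e=\frac{[\Pi,e]}{r-1}, \qquad
 \cD e^\dagger=\frac{r\,[\Pi,e^\dagger]}{r-1}, \qquad \cD\Pi^\dagger=0.
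\end{equation}
Letting $\lambda\to w$ and writing $\Pi'=\partial_\zeta\Pi=\Pi'\Pi+\Pi\Pi'$, we also get $\cD\Pi=\zeta(\Pi'+[\Pi,\Pi'])=2\zeta\Pi\Pi'$. As $\Pi$ has rank one, $\Pi\Pi'\Pi^\dagger$ is a multiple of $\Pi\Pi^\dagger$. Hence $\cD Q=0$.

Choose an orthonormal basis in which
$$
 Q=\begin{pmatrix}1&0\\0&0\end{pmatrix}, \qquad \Pi=Q+\eta Z, \qquad
 Z=\begin{pmatrix}0&1\\0&0\end{pmatrix}, \qquad
 e=\begin{pmatrix}\alpha&\beta\\\gamma&-\alpha\end{pmatrix}.
$$
Then $\alpha^2+\beta\gamma=1$ and, evaluating the Legendre functions at $u_t$,
$$
 u_t=|\alpha|^2+\tfrac12\big(t|\beta|^2+|\gamma|^2/t\big), \qquad k=\bar\alpha P_s'-\alpha P_{s-1}'.
$$
Split $\cD=r\partial_r+\cD_0+\eta\cD_1$, where $\cD_0$ and $\cD_1$ act on $e,e^\dagger$ as in \eqref{eq:De} with $\Pi$ replaced by $Q$ and $Z$. The derivation $\cD_0$ annihilates $\alpha$ and $\bar\alpha$, and $\cD_0u_t=-t\partial_tu_t$. Thus $\cD_0k=-tk'$ and
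\begin{equation} \label{eq:D0}
 (s+r\partial_r+\cD_0)\Psi=-\int_r^1(t^{-s}k)'\,dt-r^{-s}k(r)=-k(1).
\end{equation}
The derivation $(r-1)\cD_1$ sends $(\alpha,\beta,\gamma,\bar\alpha,\bar\beta,\bar\gamma)$ to $(\gamma,-2\alpha,0,r\bar\beta,0,-2r\bar\alpha)$. With $\gamma_t=\gamma/t$ and $\mu=\gamma_t\bar\alpha-\alpha\bar\beta$, this gives
$$
 (r-1)\cD_1k=r\bar\beta P_s'-\gamma P_{s-1}'+(t-r)\,\mu\,(\bar\alpha P_s''-\alpha P_{s-1}'').
$$
Put $v=t\partial_tu_t$ and $l(t)=\bar\beta P_s'-\gamma_tP_{s-1}'$. The relation $\alpha^2+\beta\gamma=1$ yields $\mu\bar\alpha=\gamma_t-\bar\beta(u_t-v)$ and $\mu\alpha=\gamma_t(u_t+v)-\bar\beta$. Using the derivatives of \eqref{eq:Leg},
$$
 \mu(\bar\alpha P_s''-\alpha P_{s-1}'')
 =(s+1)\gamma_tP_{s-1}'-(s-1)\bar\beta P_s'+v(\bar\beta P_s''-\gamma_tP_{s-1}'')
 =tl'-sl+\bar\beta P_s'.
$$
Consequently
$$
 (r-1)\cD_1k=tl+(t-r)(tl'-sl)=t^{s+1}\big((t-r)t^{-s}l\big)',
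$$
so that $\cD_1\Psi=-l(1)$. Together with \eqref{eq:D0}, and since $J=2Q-1+2\eta Z$,
$$
 (s+\cD)\Psi=-k(1)-\eta\,l(1)=-(J,V).
$$
Averaging proves \eqref{eq:key}.

Since $G$ is holomorphic, $H$ is $s$-harmonic, and the branch points are removable singularities. Since $G$ is odd, $H(w,y)+H(w,-y)$ is antiholomorphic. It vanishes over $\T$, hence everywhere, which gives (i). Over $\T$ we have $\bar\zeta\partial_{\bar\zeta}H=\zeta\partial_\zeta H$ and $J=J^\dagger$. So the antiholomorphic functions $\bar\zeta\partial_{\bar\zeta}H$ and $\bar\zeta^{-s}\av{(J^\dagger,V)}$ agree there, hence everywhere, which gives (ii). Finally, (iii) follows from \eqref{eq:Leg}, $(J,J)=1$ and $(\partial_\zeta J,J)=0$.
\end{proof}

The vanishing of $H$ at the branch points already determines the law of $|q_n|^2$. Let $\theta_j=\arg E_j$. Choose disjoint smooth arcs $\Gamma_j$ from $E_j$ to $E_j^*$ in $\C\setminus\{0\}$, symmetric under $w\mapsto w^*$, along which $|\arg w-\theta_j|\le1/N$. Radial segments will do if the $\theta_j$ are distinct. Fix a branch of $y$ on each arc and, with principal powers, define
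$$
 \Theta(s)=\det\left(\int_{\Gamma_j}(e^{-i\theta_j}w)^s\,\frac{w^{k-1}\,dw}{y}\right)_{j,k=1}^N.
$$

\begin{thm} \label{thm:det}
On every regular torus, and for every site $n$,
$$
 \av{P_s(1+2|q_n|^2)}=\Theta(s)/\Theta(0), \qquad s\in\C.
$$
In particular, the law $\nu_q$ of $|q_n|^2$ on the torus through $q$ does not depend on $n$. For almost every $q$ it is the long-time law of $|q_n(t)|^2$.
\end{thm}

\begin{proof}
As $T$ is invariant under cyclic shifts of $q$, we may take $n=N$. Apply Theorem~\ref{thm:H} with $p=0$ and $y(0)=T(0)$. Then $yG=\sum_{k=0}^Nc_kw^k$ is a polynomial. By \eqref{eq:M}, the constant and leading coefficients of $2M-T$ are $T(0)e$ and $-T(0)e^\dagger$. So
$$
 c_0=sT(0)\Phi_s(0), \qquad c_N=-sT(0)\Phi_{s-1}(0).
$$
The integral of $dH$ along $\Gamma_j\cap\D$ is zero. The reflection $w\mapsto w^*$ turns the integral of the second term of \eqref{eq:dH} into that of the first term along the outer half of $\Gamma_j$. Hence $\int_{\Gamma_j}w^{s-1}G\,dw=0$ for all $j$, and Cramer's rule gives
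$$
 c_0\,\Theta(s-1)=(-1)^Ne^{i(\theta_1+\cdots+\theta_N)}c_N\,\Theta(s).
$$
On $\T$ we have $0>\Xi-4=T(0)^2\prod_j(-|w-E_j|^2/\bar E_j)$, so $(-1)^Ne^{i\sum\theta_j}=-1$. Thus $\Phi_s(0)\Theta(s-1)=\Phi_{s-1}(0)\Theta(s)$, and by induction $\Phi_s(0)\Theta(0)-\Theta(s)$ vanishes at $s=0,1,2,\dots$ This entire function has exponential type and is $O(e^{|s|})$ on the imaginary axis. It vanishes identically by Carlson's theorem.

It remains to see that $\Theta(0)\ne0$. Let $\deg f<N$, and suppose that $f\,dw/y$ has zero integral along every $\Gamma_j$. Then it has no residue at infinity, so it is a holomorphic differential with vanishing $a$-periods, and $f=0$.
\end{proof}

\section{Noisy periodic waves and Bergman kernels}
\label{sec:limit}

We now fix a background $q^\circ\ne0$ of period $m\ge1$ and let $N\to\infty$ through multiples of $m$. Let $M^\circ$ and $\Xi^\circ$ be built from one period, and let $\Lambda_\pm$ be the eigenvalues of $M^\circ$, with $|\Lambda_-|\le|\Lambda_+|$. Define
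$$
 {\cal S}=\{w:\Xi^\circ(w)\in[0,4]\}, \qquad \Omega=\D\setminus{\cal S}, \qquad
 \sigma=\frac1m\sum_{n=1}^m\log(1+|q^\circ_n|^2).
$$
The {\sl Lax spectrum} $\cal S$ is a finite union of arcs. It contains $\T$ and is symmetric with respect to it. The function
\begin{equation} \label{eq:g}
 g(w)=\frac1m\log\Big|\frac{\Lambda_+}{\Lambda_-}\Big|=-\log|w|-\sigma+o(1), \qquad w\to0,
\end{equation}
is positive and harmonic on $\Omega\setminus\{0\}$ and tends to zero at $\partial\Omega$. By the maximum principle $\Omega$ is connected, and $g$ is its Green function. Besides, $\Omega$ is finitely connected and no boundary component is a point. It is simply connected exactly when $\cal S$ is connected.

\begin{defn} \label{def:noise}
Random vectors $q^N\in\C^N$ are a {\sl noisy perturbation} of $q^\circ$ if they have densities, $\max_n|q^N_n-q^\circ_n|\to0$ in probability, and the conditional density of $q^N_N$ given the other coordinates is bounded by a constant $D_N\ge1$ with $\log D_N=o(N)$.
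\end{defn}

This covers the noise described in the introduction. It also covers independent Gaussian noise of size $\varepsilon_N$ if, in addition, $\varepsilon_N\sqrt{\log N}\to0$.

\subsection{Separation of the branch points}

A multiple zero of $T^2-4w^N$ means that $4$ is a critical value of $\Xi$. So we measure the separation of the branch points by the distance from $4$ to the critical values. Noise at a single site is enough to bound this distance from below.

\begin{lem} \label{lem:crit}
Let $R>0$ and $0<\delta\le1$. For almost every $(q_1,\dots,q_{N-1})$, the set of $q_N$ with $|q_N|<R$ for which $\Xi$ has a critical value in $\{|\xi-4|<\delta\}$ has area at most $C_RN^4\sqrt\delta$, where $C_R$ depends only on $R$.
\end{lem}

\begin{proof}
Write $\rho=\rho_N$. The function $F(z,q_N)=\rho\,z^{-N}T(z^2)$ is affine in $q_N\in\R^2$. A critical value as in the statement gives a point $z\ne0$ with $F_z=0$ and $|F\mp2\rho|<\delta\rho$ for one of the signs. Up to a positive factor, $z^{N+1}F_z$ is a monic polynomial whose coefficients are polynomials in $q,\bar q$, and its zeros are simple at $q=0$. So, for almost every $q$, all critical points of $F$ are non-degenerate.

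Near such a point, the critical value is a smooth function $v(q_N)$. Its Hessian $(-F_{zi}F_{zj}/F_{zz})_{i,j=1,2}$ has rank at most one, while the Hessian of $\rho$ has eigenvalues $\rho^{-1}$ and $\rho^{-3}$. Hence the Hessian of $f=v\mp2\rho$ has norm at least $2\rho^{-3}$. It follows that, in one of the directions $1$, $i$, $1+i$, the second derivative of $\re f$ or of $\im f$ exceeds in modulus a constant $c=c(R)>0$.

Fix the sign, the direction and, say, the real part. On a line in this direction, with parameter $t$, consider the set of $(t,z,\rho)$ defined by $\rho=\sqrt{1+|q_N|^2}$ and
$$
 z\ne0, \quad F_z=0, \quad F_{zz}\ne0, \quad |q_N|<R, \quad |F\mp2\rho|<\delta\rho, \quad
 \big|\re\big(F_{zt}^2/F_{zz}\big)\pm2\rho_{tt}\big|>c.
$$
This subset of $\R^4$ is given by a bounded number of sign conditions on polynomials of degree $O(N)$. By the Oleinik--Petrovsky--Thom--Milnor bound \cite[Chapter~7]{BPR}, such a set has $O(N^4)$ connected components. Each component is a curve on which $t$ is a local coordinate, so it is a graph over an interval. On that interval $|\re f|<\delta(1+R)$ and $|\re f''|>c$. Taking a second difference, its length is at most $4\sqrt{\delta(1+R)/c}$. Fubini's theorem completes the proof.
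\end{proof}

Separated branch points force $H$ to be small near the whole spectrum. Note that $|H|$ depends only on $w$, by Theorem~\ref{thm:H}(i). Extended by zero outside $\D$, it is continuous and subharmonic on the sphere minus $p$.

\begin{lem} \label{lem:three}
Let $q$ be regular and $\delta<R<|\Xi(p)-4|$. Suppose that $\Xi$ has no critical value in $\{|\xi-4|<\delta\}$. Then ${\cal M}(r)=\max\{|H(w)|:|\Xi(w)-4|\le r\}$ satisfies
$$
 {\cal M}(r)\le\frac{\log(256\,r/\delta)}{\log(R/\delta)}\,{\cal M}(R), \qquad \delta\le r\le R.
$$
\end{lem}

\begin{proof}
The function $\xi\mapsto\max_{\Xi(w)=\xi}|H(w)|$ is continuous for $|\xi-4|<|\Xi(p)-4|$. It is subharmonic off the critical values, hence on this whole disk. So $\cal M$ is convex in $\log r$.

Each component of $\{|\Xi-4|<\delta\}$ is mapped conformally onto a disk and contains one branch point. A component meeting $\T$ would be symmetric, so its branch point would lie on $\T$, which is impossible. Over a component inside $\D$, a branch of $H$ is a harmonic function of $z=\sqrt{(\Xi-4)/\delta}\in\D$ which vanishes at $0$. The harmonic Schwarz lemma gives $|H|\le\frac4\pi|z|\,{\cal M}(\delta)$ there. Thus ${\cal M}(\delta/16)\le{\cal M}(\delta)/2$. By convexity,
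$$
 {\cal M}(\delta)\le2\big({\cal M}(\delta)-{\cal M}(\tfrac\delta{16})\big)
 \le\frac{2\log16}{\log(R/\delta)}{\cal M}(R), \qquad
 {\cal M}(r)\le{\cal M}(\delta)+\frac{\log(r/\delta)}{\log(R/\delta)}{\cal M}(R).
$$
Combining the two inequalities proves the lemma.
\end{proof}

\subsection{The limit Dirichlet problem}

For $p\in\Omega$ and $s>0$, let ${\cal H}_s(p)$ be the space of $s$-harmonic functions on $\Omega\setminus\{p\}$ which tend to zero at $\partial\Omega$ and satisfy \eqref{eq:dH} for some $G,\widetilde G$ holomorphic in $\Omega$. The limits of the functions \eqref{eq:H} will belong to this space. It is governed by the weighted Bergman kernel
$$
 K_s(p)=\sup\Big\{|F(p)|^2:\ F\text{ holomorphic in }\Omega,\
 \int_\Omega|F|^2|\zeta|^{2s-2}\,d^2\zeta\le1\Big\},
$$
where $d^2\zeta$ is area in the coordinate $\zeta$. In particular, $K_1(p)=(1-|p|^2)^2K_\Omega(p)$, with $K_\Omega$ the usual Bergman kernel on the diagonal.

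\begin{lem} \label{lem:Berg}
The space ${\cal H}_s(p)$ has dimension at most one. Its non-zero elements satisfy $\widetilde G(p)\ne0$ and $G(p)=\frac\pi sK_s(p)\,\overline{\widetilde G(p)}$.
\end{lem}

\begin{proof}
Let $H\in{\cal H}_s(p)$, let $F$ be in the weighted Bergman space, and put $\omega=\zeta^{s-1}F\,d\zeta$. The form $H\bar\omega$ is single valued, and $d(H\bar\omega)=-2i\,G\bar F|\zeta|^{2s-2}d^2\zeta$.

Map $\Omega$ conformally onto a domain bounded by analytic curves. There $H$ extends harmonically across the boundary. So $G$ is in the Bergman space, and $|H|$ is bounded by a multiple of the distance to the boundary. As $\omega$ is square integrable, the boundary gives no contribution to Stokes' formula. Near $p$ we have $H=-\frac1s\overline{\widetilde G(p)}\,\bar\zeta^{-s}+o(|\zeta|^{-s})$, and we obtain
$$
 \int_\Omega G\bar F\,|\zeta|^{2s-2}\,d^2\zeta=\frac\pi s\,\overline{\widetilde G(p)F(p)}.
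$$
Thus $G$ is $\frac\pi s\overline{\widetilde G(p)}$ times the reproducing kernel at $p$. If $\widetilde G(p)=0$, then $G=0$. In that case $H$ is antiholomorphic and vanishes on the boundary, so $H=0$.
\end{proof}

\subsection{The limit law}

We first treat deterministic data. Call a sequence of regular points $q^N$ {\sl admissible} if $\max_n|q^N_n-q^\circ_n|\to0$ and the corresponding $\Xi_N$ has no critical value within distance $\delta_N$ of $4$, where $\delta_N\le1$ and $\log\delta_N=o(N)$.

\begin{prop} \label{prop:conv}
Let $s>0$. Along an admissible sequence, locally uniformly in $p\in\Omega$,
\begin{equation} \label{eq:conv}
 \frac{\Phi^N_s(p)}{\Phi^N_{s-1}(p)}\to\frac\pi sK_s(p), \qquad\qquad
 \partial_\zeta\log\Phi^N_{s-1}(p)\to-s\,\frac{\partial_\zeta\widetilde G(p)}{\widetilde G(p)},
\end{equation}
where $\widetilde G$ comes from any non-zero element of ${\cal H}_s(p)$.
\end{prop}

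\begin{proof}
Let $w$ range over a compact subset of $\Omega$. In an eigenbasis of $M^\circ(w)$, the matrix $M(w)$ is a product of $N/m$ factors $\Lambda_+(\operatorname{diag}(1,\Lambda_-/\Lambda_+)+o(1))$. They preserve the cone $|x_2|\le|x_1|$, so $M(w)$ has an eigenvector in this cone. The modulus of its eigenvalue is $|\Lambda_+|^{N/m}e^{o(N)}$. The other eigenvalue is exponentially smaller, because $\det M=(\Lambda_+\Lambda_-)^{N/m}$. Therefore
\begin{equation} \label{eq:Xi}
 |\Xi_N|=e^{N(g+o(1))} \quad\text{locally uniformly in }\Omega,
\end{equation}
with both sides infinite at $0$. On compact subsets of $\Omega$ and for large $N$, there are thus no branch points, and we can work on the sheet $y=T\sqrt{1-4/\Xi_N}$.

Let $p_N\to p\in\Omega$, with associated coordinates $\zeta_N\to\zeta$. Choose $\varrho>0$ with $\{|\zeta|\le3\varrho\}\subset\Omega$, and $\eta>0$ smaller than the minimum of $g$ on this disk. Let $H_N$ be the function \eqref{eq:H} for $q^N$ and $p_N$. By the maximum principle, its maximal modulus on $\{|\zeta_N|\ge\varrho\}$ is attained on $\{|\zeta_N|=\varrho\}$. Divide $H_N$, $G_N$ and $\widetilde G_N$ by this positive number. Lemma~\ref{lem:three} with $R=e^{\eta N}$, together with \eqref{eq:Xi}, gives
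\begin{equation} \label{eq:bdry}
 \limsup_N|H_N(w)|\le g(w)/\eta, \qquad w\in\Omega, \quad g(w)<\eta.
\end{equation}

Interior gradient estimates bound $G_N$ and $\widetilde G_N$ on compact subsets of $\Omega\cap\{|\zeta|>\varrho\}$. The maximum principle then bounds them on compact subsets of $\Omega$. So every subsequence of $H_N$ has a further subsequence converging on $\Omega\setminus\{p\}$, along with $G_N$ and $\widetilde G_N$ on $\Omega$. The limit belongs to ${\cal H}_s(p)$ by \eqref{eq:bdry}, and it is non-zero by the normalization. Theorem~\ref{thm:H}(iii) and Lemma~\ref{lem:Berg} now give \eqref{eq:conv} with $p_N$ on the left. Since $p_N\to p$ was arbitrary, the convergence is locally uniform.
\end{proof}

The first limit in \eqref{eq:conv} gives the moments. The second gives $\Phi_s$ for non-integer $s$ up to a constant factor, which we fix by moving $p$ towards $\T$. This leads to the main result of the section.

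\begin{thm} \label{thm:limit}
For every periodic background $q^\circ\ne0$ there is a probability measure $\nu$ on $[0,\infty)$, depending only on $\Omega$, with the following property. Let $q^N(t)$ solve \eqref{eq:AL} with a noisy perturbation of $q^\circ$ as initial data. Then, for every site $n$ and every continuous $f$ of polynomial growth,
$$
 \lim_{\tau\to\infty}\frac1\tau\int_0^\tau f\big(|q^N_n(t)|^2\big)\,dt
 \ \xrightarrow[N\to\infty]{}\ \int f\,d\nu \qquad\text{in probability.}
$$
Moreover,
\begin{equation} \label{eq:mom}
 \int\log(1+I)\,d\nu=\sigma, \qquad
 \int P_k(1+2I)\,d\nu=\prod_{j=1}^k\frac\pi jK_j(0), \quad k=1,2,\dots
\end{equation}
In particular, the mean intensity is $(\pi K_\Omega(0)-1)/2$.
\end{thm}

\begin{proof}
Consider first an admissible sequence. Since $\Phi^N_0=1$, Proposition~\ref{prop:conv} shows that $\Phi^N_k(0)$ converges to the product in \eqref{eq:mom}. So every moment of $\nu_{q^N}$ is bounded in $N$.

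Let $-1<s<0$. By \eqref{eq:Laplace}, $P_s(u)$ is convex in $s$, so $P_s\le1$. Jensen's inequality gives $P_s(u)\ge u^s\ge1/u$, and then
\begin{equation} \label{eq:sandwich}
 1/\Phi^N_1(p)\le\Phi^N_s(p)\le1, \qquad \Phi^N_1(p)\to\pi K_1(p).
\end{equation}
Take $w_0\in\T$ which is not a critical point of $\Xi^\circ$. Near $w_0$ the spectrum coincides with $\T$, so $\Omega$ contains a disk tangent to $\T$ at $w_0$. Comparing $K_\Omega$ with the kernels of this disk and of $\D$, we find that $\pi K_1(p)\to1$ as $p\to w_0$ radially.

On the other hand, integrating the second limit in \eqref{eq:conv} along a path shows that $\log\Phi^N_s(0)-\log\Phi^N_s(p)$ converges for each $p\in\Omega$. The limit depends only on $\Omega$, $s$ and $p$. Letting $p\to w_0$ and using \eqref{eq:sandwich}, we conclude that $\Phi^N_s(0)$ converges to a limit depending only on $\Omega$ and $s$.

A probability measure on $[1,\infty)$ is determined by the integrals of $P_s$ for $-1<s<0$. Indeed, they continue analytically to the line $\re s=-\frac12$. There they form the spherical (Mehler--Fock) transform, which is injective on finite measures \cite{He}. Hence $\nu_{q^N}$ has a single limit point $\nu$, and $\int f\,d\nu_{q^N}\to\int f\,d\nu$. The first identity in \eqref{eq:mom} holds because $\sum_n\log(1+|q_n|^2)$ is constant on each torus and all sites have the same law.

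For a noisy perturbation take $\delta_N=(N^5D_N)^{-2}$. By Lemma~\ref{lem:crit} with $R>\max_n|q^\circ_n|$, the probability that $\Xi_N$ has a critical value within $\delta_N$ of $4$ tends to zero. So there are sets of initial data, with probability tending to one, such that every sequence chosen from them is admissible. The convergence just proved is then uniform on these sets, and Proposition~\ref{prop:erg} finishes the proof.
\end{proof}

\section{Connected versus disconnected spectra}
\label{sec:heat}

When $\Omega$ is simply connected, a conformal map solves the Dirichlet problem. The answer involves the heat kernel of $\partial_\sigma=\Delta$ on the hyperbolic plane of curvature $-1$. If $d$ is the distance to the origin, McKean's formula \cite{McK} says that the law of $I=\sinh^2(d/2)$ under this kernel is the measure $\nu_\sigma$ in \eqref{eq:heat}. Since $\cosh d=1+2I$, and $P_s(\cosh d)$ is an eigenfunction of $\Delta$ with eigenvalue $s(s+1)$,
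\begin{equation} \label{eq:sph}
 \int P_s(1+2I)\,d\nu_\sigma=e^{s(s+1)\sigma}, \qquad s\in\C.
\end{equation}

For the converse we use Suita's inequality. If a plane domain has a Green function $-\log|w|-\sigma+o(1)$ at $0$, then $\pi K_\Omega(0)\ge e^{2\sigma}$, as proved by B\l ocki \cite{Bl}. Guan and Zhou \cite{GZ} showed that equality holds only if the domain is conformally equivalent to a disk minus a relatively closed polar set.

\begin{thm} \label{thm:heat}
Let $\nu$ be the limit law of a periodic background $q^\circ\ne0$, and let $\sigma$ be the mean of $\log(1+|q^\circ_n|^2)$. The following statements are equivalent:
\begin{itemize}
\item[(i)] The Lax spectrum $\cal S$ is connected.
\item[(ii)] $\nu=\nu_\sigma$.
\item[(iii)] $\nu=\nu_t$ for some $t>0$.
\item[(iv)] $\int I\,d\nu=(e^{2\sigma}-1)/2$.
\end{itemize}
If they fail, the mean intensity is strictly larger than in (iv).
\end{thm}

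\begin{proof}
\noindent\fbox{$(i)\Rightarrow(ii)$}
For $p\in\Omega$, let $\varphi=\kappa(\zeta+a_2\zeta^2+\cdots)$, $\kappa>0$, map $\Omega$ conformally onto $\D$. Then $\varphi^s-\bar\varphi^{-s}\in{\cal H}_s(p)$, with
$$
 \widetilde G=s\,(\zeta/\varphi)^{s+1}\partial_\zeta\varphi
 =s\kappa^{-s}\big(1+(1-s)a_2\zeta+\cdots\big).
$$
The function
$$
 \ell=\log\frac{|\partial_\zeta\varphi|\,(1-|\zeta|^2)}{1-|\varphi|^2}
$$
is the logarithm of the ratio of the hyperbolic metrics of $\Omega$ and $\D$, so it does not depend on $p$. It satisfies $\partial_\zeta\ell(p)=a_2$, $e^{2\ell}=\pi K_1$ and, by \eqref{eq:g}, $\ell(0)=\sigma$. Hence \eqref{eq:conv} reads $\partial_\zeta\log\Phi^N_{s-1}\to s(s-1)\partial_\zeta\ell$. For $-1<s<0$ it follows that
$$
 \log\Phi^N_s(0)-\log\Phi^N_s(p)\to s(s+1)\big(\sigma-\ell(p)\big).
$$
Let $p\to w_0$ as in the proof of Theorem~\ref{thm:limit}. Then $\ell(p)\to0$, and \eqref{eq:sandwich} gives $\Phi^N_s(0)\to e^{s(s+1)\sigma}$. By \eqref{eq:sph}, $\nu=\nu_\sigma$.

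\smallskip
\noindent\fbox{$(ii)\Rightarrow(iii)\Rightarrow(iv)$}
The first implication is trivial. Differentiating \eqref{eq:sph} at $s=0$ gives $\int\log(1+I)\,d\nu_t=t$. So (iii) and \eqref{eq:mom} force $t=\sigma$, and (iv) is \eqref{eq:sph} at $s=1$.

\smallskip
\noindent\fbox{$(iv)\Rightarrow(i)$}
Suppose that $\cal S$ is disconnected. Then a Jordan curve in $\Omega$ surrounds an arc of $\cal S$. A bounded univalent function on a disk minus a relatively closed polar set extends univalently to the disk. If $\Omega$ were the image of such a function, that arc would be polar, which is absurd. Therefore $\pi K_\Omega(0)>e^{2\sigma}$, and Theorem~\ref{thm:limit} gives $\int I\,d\nu>(e^{2\sigma}-1)/2$.
\end{proof}

\begin{ex}
{\it Plane waves $q^\circ_n=Ae^{i\kappa n}$, with $A>0$ and $\kappa/2\pi$ rational.}

For $\kappa=0$ we can take $m=1$, and $\Xi^\circ=(w+w^{-1}+2)/(1+A^2)$. The spectrum is the union of $\T$ and a real segment through $1$, so it is connected. For general $\kappa$ we have $M^\circ(w)=(UW(e^{-i\kappa}w))^m$, where $U$ corresponds to $q=A$. The spectrum is then only rotated. Hence the limit law is \eqref{eq:heat} with $e^\sigma=1+A^2$, as announced in the introduction.

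Since $P_2(1+2I)=1+6I+6I^2$, formula \eqref{eq:sph} gives
$$
 \int I\,d\nu_\sigma=\frac{e^{2\sigma}-1}2, \qquad
 \int I^2\,d\nu_\sigma=\frac{(e^{2\sigma}-1)^2(e^{2\sigma}+2)}6.
$$
Also, \eqref{eq:heat} shows that $-\log\nu_\sigma(I>x^2)\sim(\log x)^2/\sigma$ as $x\to\infty$. These are the entries of the table in Section~\ref{sec:INT}.

In the normalization of \cite{A}, the field is $\sqrt2\,q_n/h$ and $A^2=h^2/2$. The extreme waves displayed there have heights about $5$ for $h=0.1$ and $18.5$ for $h=1$. The exponent $(d-\sigma)^2/4\sigma$, which governs the tail of the heat kernel, is about $24$ for the first and $23$ for the second. So \eqref{eq:heat} makes these two very different heights about equally rare.
\end{ex}

\begin{ex}
{\it Backgrounds of period two and three.}

In the cases below $\Xi^\circ$ is a polynomial in $x=w+w^{-1}$. The map $w\mapsto x$ identifies $\Omega$ with the complement of the preimage of $[0,4]$ under this polynomial. That preimage is connected exactly when all finite critical values lie in $[0,4]$.

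For period two, $\Xi^\circ=(x-2\re\bar q^\circ_1q^\circ_2)^2/(\rho_1\rho_2)^2$, whose only critical value is $0$. So the limit law is always $\nu_\sigma$.

For the background $(A,A,0)$ of period three,
$$
 \Xi^\circ=\frac{(x+2)(x-1-A^2)^2}{(1+A^2)^2}.
$$
The critical values are $0$ and $4(3+A^2)^3/(27(1+A^2)^2)$. The limit law is therefore a hyperbolic heat kernel if and only if $A^2\le9+6\sqrt3$.
\end{ex}

\section{Conclusions and Outlook}
\label{sec:CO}

The one-site statistics of a noisy periodic wave in the focusing Ablowitz--Ladik lattice are determined by the complement of its Lax spectrum. When the spectrum is connected, they depend on the background only through the mean of $\log(1+|q^\circ_n|^2)$, and they are given by the hyperbolic heat kernel. Three questions are left open.
\begin{itemize}
\item We send the time to infinity before the size of the ring. Does the same law appear on the infinite lattice, and at what rate is it approached?
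\item Lemma~\ref{lem:three} yields a Dirichlet condition only if $\log\delta_N=o(N)$. What boundary condition, and what law, correspond to a noise of size $e^{-cN}$?
\item Theorem~\ref{thm:det} holds for arbitrary regular data. What is the limit of its determinants for stationary random data which are far from any periodic wave?
\end{itemize}

\appendix

\section{Non-resonance of the Liouville tori}
\label{app}

Here we prove Proposition~\ref{prop:erg}. By Weyl's theorem it suffices to show that the frequencies $\omega$ of $\cE$ are rationally independent on almost every torus. They are locally analytic functions of the torus, defined up to $GL_N(\Z)$. If the resonant tori had positive measure, a relation $k\cdot\omega=0$ with $k\in\Z^N\setminus\{0\}$ would hold on an open set. The regular set is connected, so by analytic continuation such a relation would hold identically near every regular torus. We rule this out near $q=0$.

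The variables $\psi_n$, with the same phase as $q_n$ and $|\psi_n|^2=\log(1+|q_n|^2)$, are analytic canonical coordinates. Let $\hat\psi_j$ be their unitary Fourier coefficients. The quadratic part of $T(w)$ at the origin is
$$
 -\tfrac12(1+w^N)\sum_n|\psi_n|^2-\sum_{l=1}^{N-1}w^l\sum_n\bar\psi_n\psi_{n-l}.
$$
So the $N$ real coordinates of $T$ are commuting analytic functions with a critical point at $0$, whose quadratic parts span the same space as the $|\hat\psi_j|^2$. In this situation Vey's theorem \cite{Vey} provides analytic canonical coordinates $z_j=\hat\psi_j+O(|\psi|^2)$ in which these functions depend only on the actions $I_j=|z_j|^2$, and do so analytically. Then $\omega_j=\partial\cE/\partial I_j$, and the relation $k\cdot\omega=0$ would hold for all small $I$.

The integrals are even in $\psi$. Hence the cubic generator of the change of coordinates commutes with every $I_j$, and so it vanishes. The quartic part of $\cE$ in the new coordinates is therefore the phase average of $\frac12\re\sum_n|\psi_n|^2\bar\psi_n(\psi_{n+1}+\psi_{n-1})$. With $c_j=2\cos(2\pi j/N)$,
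$$
 \cE=\sum_jc_jI_j+\frac1N\sum_{j,l}c_jI_jI_l-\frac1{2N}\sum_jc_jI_j^2+O(|I|^3).
$$
The terms of order zero and one in $k\cdot\omega=0$ give
$$
 c_l(k_l-K)=0 \quad\text{for all }l, \qquad K=\sum_jk_j.
$$
If $4\nmid N$, then all $k_l$ equal $K$. So $K=NK$ and $k=0$.

If $4\mid N$, then $N\ge8$. Writing $\omega_\pm=\omega_{\pm N/4}$, the relation takes the form
\begin{equation} \label{eq:res}
 K\sum_j\omega_j+k_+\omega_++k_-\omega_-=0, \qquad k_++k_-=(1-N)K.
\end{equation}
We test it on small plane waves $Ae^{i\kappa n}$ with $\kappa=2\pi l/N$. They form the fixed set of the symmetry $q_n\mapsto e^{-i\kappa}q_{n+1}$, so all flows preserve them, as well as $|A|$. The dimension of an orbit is the number of non-zero actions, so only $I_l$ is non-zero on these waves.

The flow of $\sum|\psi_n|^2$ is $2\pi$-periodic, which forces $\sum|\psi_n|^2=\sum I_j$. Hence the linearization at the plane wave, in the frame rotating with it, has eigenvalues $\pm i(\omega_j-\omega_l)$, where $\omega_l=2\rho^2\cos\kappa$ and $\rho^2=1+|A|^2$. Linearizing \eqref{eq:AL} directly, the same eigenvalues are $\pm i\lambda_\theta$, with $\theta$ running over the multiples of $2\pi/N$ and
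$$
 \lambda_\theta=-2\rho^2\Big(\sin\kappa\sin\theta+\cos\kappa\sqrt{d_\theta(d_\theta-x)}\Big),
 \qquad d_\theta=1-\cos\theta, \qquad x=\frac{2|A|^2}{\rho^2}.
$$

Take $\kappa=0$. For small $A$, neither $\omega_j-\omega_0$ nor $\lambda_\theta$ is positive. So these two lists coincide, and $\omega_\pm-\omega_0=\lambda_{\pi/2}$. Then \eqref{eq:res} becomes
$$
 K\Big(1-\sum_\theta\sqrt{d_\theta(d_\theta-x)}+(N-1)\sqrt{1-x}\Big)=0
$$
for small $x>0$. The second factor has a branch point at $x=d_{2\pi/N}<1$, so it does not vanish identically. Hence $K=0$, and a non-trivial relation must be $\omega_+=\omega_-$.

Now take $\kappa=2\pi/N$. As $A\to0$, both $\omega_\pm-\omega_1$ tend to $-2\cos\kappa$. Since $\cos\kappa>\frac12$, the only numbers among the $\pm\lambda_\theta$ with this limit are the two $\lambda_\theta$ with $\theta=\pm\frac\pi2-\kappa$. They equal
$$
 -2\rho^2\cos\kappa\Big(1-\frac x2-\frac{x^2}{8(1\mp\sin\kappa)}+O(x^3)\Big),
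$$
so they are different for small $x>0$. Therefore $k=0$, which completes the proof. \qed

\end{document}
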